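# A short proof of exponential ergodicity for the two-factor affine process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wang proved that a stable Ornstein–Uhlenbeck process with Cox–Ingersoll–Ross volatility is exponentially ergodic in the $L^1$-Wasserstein distance. We give a half-page proof for the full range of parameters. Given the volatility path, the second coordinate is a multiple of a single stable variable. This identifies the invariant law and reduces the theorem to Jensen's inequality. A separate short argument gives the optimal exponent and, for stable index $\alpha<2$, a Lipschitz contraction estimate.

## 1. Introduction

Fix $a\ge0$, $b,\lambda>0$, $\kappa\in\mathbb R$ and $\alpha\in(1,2]$. On $\mathbb R_+\times\mathbb R$ consider

$$
\begin{aligned}
dY_t&=(a-bY_t)\,dt+\sqrt{Y_t}\,dB_t, & Y_0&=y,\\
dX_t&=(\kappa-\lambda X_t)\,dt+Y_t^{1/\alpha}\,dZ_t, & X_0&=x.
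\end{aligned}
\tag{1}
$$

Here $B$ is a standard Brownian motion. The process $Z$ is an independent, centred, spectrally positive $\alpha$-stable process, or a standard Brownian motion if $\alpha=2$. Thus $Y$ is a Cox–Ingersoll–Ross (CIR) process. Write $P_t(y,x)$ for the law of $(Y_t,X_t)$, and $W_1$ for the $L^1$-Wasserstein distance.

The main theorem of Bao and Wang [1, Theorem 1.1] states that there are a probability measure $\mu$ and a constant $\eta_0>0$ such that

$$
W_1(P_t(y,x),\mu)\le C_0(y,x)\,e^{-\eta_0t}\qquad (y\ge0,\ x\in\mathbb R,\ t>0).
$$

We prove it in an explicit form. Let $(Y^*_s)_{s\in\mathbb R}$ be a stationary CIR process with parameters $a,b$. Let $\xi$ be an independent copy of $Z_1$, and put $m=\mathbb E|\xi|$, which is finite because $\alpha>1$.

**Theorem 1.** *The unique invariant law of (1) is*

$$
\mu=\operatorname{Law}\left(Y_0^*,\ \frac\kappa\lambda+\Big(\int_{-\infty}^0e^{\alpha\lambda s}\,Y_s^*\,ds\Big)^{1/\alpha}\xi\right).
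$$

*Put $\delta=\min(b,\lambda)$ and $R=y+a/b$. For all $y\ge0$, $x\in\mathbb R$ and $t\ge0$,*

$$
W_1(P_t(y,x),\mu)\le Re^{-bt}+\Big|x-\frac\kappa\lambda\Big|e^{-\lambda t}+m\Big(\frac{Re^{-\delta t}}{\alpha\lambda-\delta}\Big)^{1/\alpha}.
\tag{2}
$$

This gives the theorem of [1] with $\eta_0=\min(b,\lambda)/\alpha$ and $C_0(y,x)=C(1+y+|x|)$.

### Previous results

For $\alpha=2$ and $a>0$, Barczy, Döring, Li and Pap [3] proved stationarity and ergodicity using Riccati equations and Foster–Lyapunov criteria. For Wasserstein distances, the relevant work is as follows.

- **Friesen, Jin and Rüdiger [6, Theorem 1.5]** treat general subcritical affine processes, including (1). They represent the process by a stochastic equation with Poisson random measures and prove moment bounds. They then estimate the difference of two solutions in $L^1$, and obtain $\mu$ from the completeness of a Wasserstein space. Their estimate for two starting points contains the term $|y-y'|^{1/2}$.
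- **Bao and Wang [1]** combine reflection and synchronous couplings. They estimate the coupling generator on a specially built Lyapunov function in three regions. This replaces $|y-y'|^{1/2}$ by $|y-y'|^\theta$ for any $\theta\in(0,1)$.
- **Chen and Li [4, Section 2]** obtain a two-point estimate with exponent $\lambda$ when $2\lambda<b$. Their second-moment assumption on the jumps excludes $\alpha<2$.
- **A later paper of Bao and Wang [2]** treats two-factor and Gruschin type processes by Markov coupling. I have not consulted its full text, so the comparisons below are with [1], [4] and [6].

### What is new

The proof of Theorem 1 couples only the CIR coordinate and writes $\mu$ down directly. It needs no generator, Lyapunov function, coupling time, Poisson representation or martingale inequality. It also needs no preliminary moment bound for $X$ and no limiting argument to construct $\mu$. The one step shared with [6] is the elementary identity (3) below.

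Section 3 is not needed for Theorem 1. It recovers the two-point estimate of [1] for every $\theta<1$ and extends it to $\theta=1$ when $\alpha<2$. It also shows that the supremum of the admissible exponents $\eta_0$ is $\min(b,\lambda)$.

Conditioning on an independent volatility is a classical idea. For $\alpha=2$ it is the mixing argument of Hull and White [8]. For stable noise it is the easiest case of the time-change representations of Rosiński and Woyczyński [12] and Kallenberg [10]. We prove the case we use.

## 2. Proof of Theorem 1

We use two textbook facts.

**The CIR process** ([5], [9]). The first equation of (1) has a pathwise unique nonnegative strong solution $Y^y$, with mean $a/b+(y-a/b)e^{-bt}$. It has an invariant law of mean $a/b$, namely the Gamma law with shape $2a$ and rate $2b$, or the point mass at $0$ if $a=0$. Two solutions driven by the same $B$ stay ordered, since they are continuous and coincide once they meet. Hence

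$$
\mathbb E|Y_t^y-Y_t^{y'}|=|\mathbb EY_t^y-\mathbb EY_t^{y'}|=|y-y'|\,e^{-bt}.
\tag{3}
$$

**Stable scaling.** We have $Z_u\overset d=u^{1/\alpha}\xi$. Therefore, for independent copies $\xi_i$ of $\xi$ and constants $u_i\ge0$,

$$
u_1^{1/\alpha}\xi_1+\dots+u_n^{1/\alpha}\xi_n\overset d=(u_1+\dots+u_n)^{1/\alpha}\xi .
\tag{4}
$$

**Proof of Theorem 1.** Replacing $X$ by $X-\kappa/\lambda$, we may assume $\kappa=0$. Take $(Y_s^*)_{s\le0}$, $B$, $Z$ and $\xi$ independent, and let $Y^*$ be driven by $B$ after time $0$. Put $Y_s=0$ for $s<0$, and define

$$
A_t=\int_{-\infty}^te^{-\alpha\lambda(t-s)}\,Y_s\,ds,\qquad
A_t^*=\int_{-\infty}^te^{-\alpha\lambda(t-s)}\,Y^*_s\,ds .
$$

Both have finite mean. By stationarity, $(Y_t^*,(A_t^*)^{1/\alpha}\xi)$ has law $\mu$ for every $t$.

*Step 1: the law at time $t$.* Variation of constants gives

$$
X_t=e^{-\lambda t}x+\int_0^tH_s\,dZ_s,\qquad H_s=e^{-\lambda(t-s)}Y_s^{1/\alpha}.
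$$

Since $Y$ is independent of $Z$, (4) shows that, given $Y$, the Riemann sum $\sum H_{s_i}(Z_{s_{i+1}}-Z_{s_i})$ has the law of $\big(\sum H_{s_i}^\alpha(s_{i+1}-s_i)\big)^{1/\alpha}\xi$. Both expressions converge in probability as the mesh tends to $0$. So, given $Y$, the integral has the law of $A_t^{1/\alpha}\xi$, and

$$
P_t(y,x)=\operatorname{Law}\big(Y_t,\ e^{-\lambda t}x+A_t^{1/\alpha}\xi\big).
\tag{5}
$$

*Step 2: the estimate.* Use the same $\xi$ for $P_t(y,x)$ and for $\mu$. The inequality $|u^{1/\alpha}-v^{1/\alpha}|\le|u-v|^{1/\alpha}$ and Jensen's inequality give

$$
W_1(P_t(y,x),\mu)\le\mathbb E|Y_t-Y_t^*|+|x|e^{-\lambda t}+m\big(\mathbb E|A_t-A_t^*|\big)^{1/\alpha}.
$$

For $s\ge0$, conditioning on $Y_0^*$ and applying (3) gives $\mathbb E|Y_s-Y_s^*|\le Re^{-bs}$. For $s<0$ this expectation equals $a/b$. In both cases it is at most $Re^{-\delta s}$. Since $\delta<\alpha\lambda$,

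$$
\mathbb E|A_t-A_t^*|\le R\int_{-\infty}^te^{-\alpha\lambda(t-s)}e^{-\delta s}\,ds=\frac{Re^{-\delta t}}{\alpha\lambda-\delta}.
$$

This proves (2).

*Step 3: invariance and uniqueness.* Start (1) from $(Y_0^*,(A_0^*)^{1/\alpha}\xi)$, which has law $\mu$. The first coordinate is then $Y^*$. By the argument of Step 1, given $Y^*$, the second coordinate at time $t$ has the law of

$$
\big(e^{-\alpha\lambda t}A_0^*\big)^{1/\alpha}\xi_1+\Big(\int_0^te^{-\alpha\lambda(t-s)}Y_s^*\,ds\Big)^{1/\alpha}\xi_2 .
$$

By (4), this is the conditional law of $(A_t^*)^{1/\alpha}\xi$. So $\mu$ is invariant.

If $\nu$ is any invariant law and $f$ is bounded and Lipschitz, then $\nu(f)=\nu(P_tf)\to\mu(f)$ by (2) and dominated convergence. Hence $\nu=\mu$. ∎

**Remark (scope).** The sign of the jumps of $Z$ was never used. Of $Y$ we used only its independence of $Z$, identity (3), and an invariant law of mean $a/b$. The Riemann sums also converge for càdlàg $Y$, with integrand $H_{s-}$.

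The proof therefore applies unchanged when $\sqrt{Y_t}\,dB_t$ is replaced by $Y_{t-}^{1/\beta}dL_t$, where $L$ is an independent spectrally positive $\beta$-stable process and $1<\beta<2$. This is [1, Theorem 4.1]. In that case ordering and the mean formula are known [7, 11], so (3) holds. The invariant law of $Y$ then follows from (3) and Banach's fixed point theorem, and the mean formula forces its mean to be $a/b$.

We make no claim about the correlated or nonlinear models in [1, Sections 4.2–4.3], or about the general affine processes of [6].

## 3. The optimal exponent and the two-point estimate

Let $W_{\psi_\theta}$ be the transport distance used in [1], with cost $|y-y'|+|y-y'|^\theta+|x-x'|$.

**Theorem 2.** *Let $0<\eta\le\lambda$ with $\eta<b$, and let $0<\theta\le1$ with $\theta<2/\alpha$. There is a constant $C$ such that, for all $t\ge0$ and all starting points, with $h=|y-y'|$,*

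$$
W_1(P_t(y,x),P_t(y',x'))\le e^{-\lambda t}|x-x'|+Ce^{-\eta t}(h+h^\theta).
\tag{6}
$$

*The same bound holds for $W_{\psi_\theta}$ after adding $e^{-\theta bt}h^\theta$ to the right side. Moreover,*

$$
\max\Big\{\Big|y-\frac ab\Big|e^{-bt},\ \Big|x-\frac\kappa\lambda\Big|e^{-\lambda t}\Big\}
\le W_1(P_t(y,x),\mu)\le C(1+y+|x|)\,e^{-\eta t}.
\tag{7}
$$

For $\alpha<2$ we may take $\theta=1$, so that (6) is Lipschitz in the starting point. By (7), every exponent below $\min(b,\lambda)$ is admissible, and no exponent above it is.

**Proof.** Put $p=1/\alpha\in[\tfrac12,1)$. Since $\eta<b$, we can choose $r\in(p,1)$ with $r\alpha\eta<b$. We have $h^{\theta'}\le h+h^\theta$ for $\theta\le\theta'\le1$, so it suffices to prove (8) below for $\theta>p/r$.

Assume $y\ge y'$, and use the same $B$ and $\xi$ in (5) for both starting points. The corresponding integrals satisfy $A_t\ge A_t'$. The expected distance in this coupling is therefore at most

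$$
he^{-bt}+|x-x'|e^{-\lambda t}+m\Delta_t,\qquad \Delta_t=\mathbb E[A_t^p]-\mathbb E[(A_t')^p].
$$

For $W_{\psi_\theta}$ there is an extra term, which is at most $h^\theta e^{-\theta bt}$ by (3) and Jensen's inequality. Both two-point bounds thus follow from

$$
\Delta_t\le Ch^\theta e^{-\eta t}.
\tag{8}
$$

*The Laplace transform.* We use the standard Riccati equation of the model, as in [3]. For $u>0$ let $v_t=v_t(u)$ solve

$$
\dot v_t+bv_t+\tfrac12v_t^2=ue^{-\alpha\lambda t},\qquad v_0=0 .
$$

The solution stays in $[0,\sqrt{2u}]$. By Itô's formula,

$$
\exp\Big(-u\int_0^se^{-\alpha\lambda(t-\sigma)}Y_\sigma\,d\sigma-v_{t-s}Y_s-a\int_0^{t-s}v_\sigma\,d\sigma\Big),\qquad 0\le s\le t,
$$

is a local martingale, and it is bounded by $1$. Hence $\mathbb Ee^{-uA_t}=\exp(-yv_t-a\int_0^tv_\sigma\,d\sigma)$, and so

$$
\mathbb Ee^{-uA_t'}-\mathbb Ee^{-uA_t}\le1-e^{-hv_t}\le(hv_t)^\theta .
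$$

Now use $z^p=c_p\int_0^\infty(1-e^{-uz})u^{-1-p}\,du$, where $c_p=p/\Gamma(1-p)$. This gives

$$
\Delta_t\le c_p\,h^\theta\int_0^\infty v_t(u)^\theta\,u^{-1-p}\,du .
\tag{9}
$$

*Two supersolutions.* Put $w_t=ue^{-\alpha\eta t}$ and $K=\max\{\sqrt2,\,(b-r\alpha\eta)^{-1}\}$. For $q\in\{\tfrac12,r\}$, the function $V_t=Kw_t^q$ satisfies

$$
\dot V_t+bV_t+\tfrac12V_t^2=K(b-q\alpha\eta)w_t^q+\tfrac12K^2w_t^{2q}\ge w_t^q+w_t^{2q}\ge w_t\ge ue^{-\alpha\lambda t}.
$$

Here we used $q\le r$, then $q\le1\le2q$, then $\eta\le\lambda$. Since $V_0>v_0$, comparison for scalar ODEs gives

$$
v_t(u)\le K\min(w_t^{1/2},w_t^r).
$$

Substituting $w=ue^{-\alpha\eta t}$ in (9), we obtain

$$
\Delta_t\le c_pK^\theta h^\theta e^{-\eta t}\Big(\int_0^1w^{r\theta-p-1}\,dw+\int_1^\infty w^{\theta/2-p-1}\,dw\Big).
$$

Both integrals are finite because $p/r<\theta<2p$. This proves (8).

*Proof of (7).* The law $\mu$ is invariant and has a finite first moment. Integrating (6) over $(y',x')$ against $\mu$ and using the convexity of $W_1$ gives the upper bound.

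For the lower bound, test against the two coordinate functions, which are $1$-Lipschitz. Their means under $P_t(y,x)$ and under $\mu$ differ by $(y-a/b)e^{-bt}$ and $(x-\kappa/\lambda)e^{-\lambda t}$ respectively. ∎

## References

Numbering in [1], [4] and [6] refers to the arXiv versions.

1. J. Bao and J. Wang, *Coupling methods and exponential ergodicity for two-factor affine processes*, arXiv:2004.10384 (2020).
2. J. Bao and J. Wang, *Exponential ergodicity for a class of Markov processes with interactions*, J. Appl. Probab. 60 (2023).
3. M. Barczy, L. Döring, Z. Li and G. Pap, *Stationarity and ergodicity for an affine two-factor model*, Adv. Appl. Probab. 46 (2014), 878–898.
4. S. Chen and Z. Li, *Strong Feller and ergodic properties of the (1+1)-affine process*, J. Appl. Probab. 60 (2023); arXiv:2104.12065.
5. J. C. Cox, J. E. Ingersoll and S. A. Ross, *A theory of the term structure of interest rates*, Econometrica 53 (1985), 385–407.
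6. M. Friesen, P. Jin and B. Rüdiger, *Stochastic equation and exponential ergodicity in Wasserstein distances for affine processes*, Ann. Appl. Probab. 30 (2020), 2165–2195; arXiv:1901.05815.
7. Z. Fu and Z. Li, *Stochastic equations of non-negative processes with jumps*, Stochastic Process. Appl. 120 (2010), 306–330.
8. J. Hull and A. White, *The pricing of options on assets with stochastic volatilities*, J. Finance 42 (1987), 281–300.
9. N. Ikeda and S. Watanabe, *Stochastic Differential Equations and Diffusion Processes*, 2nd ed., North-Holland, 1989, Chapter IV, Example 8.2.
10. O. Kallenberg, *Some time change representations of stable integrals, via predictable transformations of local martingales*, Stochastic Process. Appl. 40 (1992), 199–223.
11. Z. Li and C. Ma, *Asymptotic properties of estimators in a stable Cox–Ingersoll–Ross model*, Stochastic Process. Appl. 125 (2015), 3196–3233.
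12. J. Rosiński and W. A. Woyczyński, *On Itô stochastic integration with respect to p-stable motion: inner clock, integrability of sample paths, double and multiple integrals*, Ann. Probab. 14 (1986), 271–286.
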